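\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\dead}{dead}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{On Dilworth's bound for local dimension and Boolean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dilworth (1950) observed that the dimension of a poset is at most its width. The standard examples attain this bound, but their local dimension and Boolean dimension are at most $4$. Barrera-Cruz, Prag, Smith, Taylor and Trotter asked how large these two parameters can be for a poset of width $w$. The known lower bounds were of order $w/\log w$ and $\log w$, respectively.

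We prove that the maximum local dimension is exactly $w$, and that the maximum Boolean dimension is $w-1$ or $w$. The latter is exactly $w$ under the original definition of Gambosi, Ne\v set\v ril and Talamo.

We also show that the maximum local dimension of a poset with $n$ points and width at most $w$ is $\Theta\bigl(w\log(2n/w)/\log(2n)\bigr)$ for all $w\le n$. The case $w=n$ is the main theorem of Kim, Martin, Masa\v r\'ik, Shull, Smith, Uzzell and Wang.
\end{abstract}

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a poset $P$, due to Dushnik and Miller~\cite{DM}, is the least number of linear extensions whose intersection is $P$. We study two relaxations of it. The first was proposed by Ueckerdt; see~\cite{Kim}. Throughout, posets are finite unless we say otherwise, and logarithms are to base $2$.

\begin{defn}
A \emph{partial linear extension} (ple) of $P$ is a linear extension of some subposet. A nonempty family $\LL$ of ple's is a \emph{local realizer} if, whenever $y\not\le x$ in $P$, some member of $\LL$ has $x$ before $y$. Its \emph{frequency} is the largest number of members that share an element. The \emph{local dimension} $\ldim(P)$ is the least frequency of a local realizer.
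\end{defn}

The second was introduced by Gambosi, Ne\v set\v ril and Talamo~\cite{GNT}. We state it in the now customary form of Ne\v set\v ril and Pudl\'ak~\cite{NP}.

\begin{defn}
Linear orders $L_1,\dots,L_d$ on the ground set of $P$ form a \emph{Boolean realizer} if, for distinct $x$ and $y$, the set $\{i: x<y\text{ in }L_i\}$ determines whether $x<y$ in $P$. The \emph{Boolean dimension} $\bdim(P)$ is the least such $d\ge1$.
\end{defn}

Both parameters are monotone under taking subposets, and both are at most $\dim(P)$. There are two classical upper bounds on dimension. Hiraguchi~\cite{Hir} proved that $\dim(P)\le n/2$ when $P$ has $n\ge4$ points, and Dilworth~\cite{Dil} noted that $\dim(P)$ is at most the width of $P$. Thus
\begin{equation}\label{eq:dil}
\max\{\ldim(P),\bdim(P)\}\le\dim(P)\le\operatorname{width}(P).
\end{equation}
The standard examples attain both classical bounds, yet they have local dimension at most $3$ and Boolean dimension at most $4$. Hiraguchi's bound is in fact far from the truth for the two variants. Over posets with $n$ points, the maximum Boolean dimension is $\Theta(\log n)$ by~\cite{NP}, and Kim, Martin, Masa\v r\'ik, Shull, Smith, Uzzell and Wang proved the following.

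\begin{thm}[Kim et al.~\cite{Kim}]\label{thm:kim}
Among posets with $n$ points, the largest local dimension has order $n/\log n$.
\end{thm}

Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite[Section 3.1]{BC} asked whether Dilworth's bound is tight for either variant. They settled the corresponding questions for a bound involving the width of the set of non-maximal elements, using posets with a very large antichain on top. The exact results for lattices of multisets in~\cite{BHLMM,HS} also use posets of very large width. For width $w$, the best lower bounds we know of come from posets with $w$ points. They are $\Omega(w/\log w)$ for local dimension and $\Omega(\log w)$ for Boolean dimension.

We show that Dilworth's bound behaves quite differently from Hiraguchi's.

\begin{thm}\label{thm:local}
For every $w\ge1$, the maximum local dimension of a poset of width $w$ is $w$.
\end{thm}

\begin{thm}\label{thm:bool}
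For every $w\ge3$, the maximum Boolean dimension of a poset of width $w$ is $w-1$ or $w$. Moreover, there is a poset of width $w$ for which every Boolean realizer containing a linear extension has at least $w$ orders.
\end{thm}

The original definition in~\cite{GNT} requires one of the orders to be a linear extension, so under that definition the maximum is exactly $w$. For the first statement we prove more. A \emph{comparison representation} of $P$ in $\mathbb R^d$ is a map $x\mapsto(x_1,\dots,x_d)$ such that, for distinct $x$ and $y$, the $d^2$ signs $\sgn(x_i-y_j)$ determine whether $x<y$. A Boolean realizer with $d$ orders gives such a map.

\begin{thm}\label{thm:comp}
For every $w\ge3$, some poset of width $w$ has no comparison representation in $\mathbb R^{w-2}$.
\end{thm}

Our last result describes the whole transition between Theorems~\ref{thm:kim} and~\ref{thm:local}.

\begin{thm}\label{thm:size}
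For $1\le w\le n$, the maximum local dimension of a poset with $n$ points and width at most $w$ is
\[
\Theta\left(\frac{w\log(2n/w)}{\log(2n)}\right),
\]
where the implied constants are absolute.
\end{thm}

Placing an antichain or a chain on top of a poset lets us increase its width or its size. So in the lower bounds it is enough to find posets whose width and size are at most the stated values.

Up to isomorphism there are only $2^{O(wn)}$ posets with $n$ points and width $w$, too few for a direct count to prove these theorems. We use instead that the incomparabilities between two chains are described by difference graphs, that is, by staircases. We arrange the corners of these staircases into a graph with large girth and almost $w-1$ edges per vertex. We then show that one order can only deal with a part of this graph that is close to a forest.

The graphs are built in Section~\ref{sec:frames}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:width}, Theorem~\ref{thm:size} in Section~\ref{sec:size}, and Theorems~\ref{thm:bool} and~\ref{thm:comp} in Section~\ref{sec:bool}.

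\section{Frames and their lifts}\label{sec:frames}

The following structures are a directed variant of track layouts~\cite{DPW}. We write $uv$ for an arc with tail $u$ and head $v$.

\begin{defn}
A \emph{frame} with $w$ tracks is a digraph $\Gamma=(V,E)$, possibly infinite, with two further pieces of data. One is a partition of $V$ into $w$ linearly ordered sets, called \emph{tracks}, whose orders are denoted by $\prec$. The other is a \emph{level} function $\lambda:V\to\mathbb Z$ that is non-decreasing along each track. We require that
\begin{itemize}
\item every arc $uv$ joins different tracks and has $\lambda(v)=\lambda(u)+1$;
\item the arcs from one track to another form an increasing matching: any two of them can be named $uv$ and $u'v'$ so that $u\prec u'$ and $v\prec v'$.
\end{itemize}
The \emph{density} of a finite frame is $\rho(\Gamma)=|E|/|V|$.
\end{defn}

Each vertex is the tail of at most $w-1$ arcs and the head of at most $w-1$ arcs, so $\rho(\Gamma)\le w-1$. Degrees, cycles, girth and components refer to the underlying simple graph.

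Say that an arc $uv$ \emph{blocks} the pair $(x,y)$ if $u\preceq x$ and $y\preceq v$. Define $P(\Gamma)$ on the set $V$ by putting $x<y$ in either of two cases:
\begin{itemize}
\item $x\prec y$;
\item $x$ and $y$ lie in different tracks, $\lambda(x)<\lambda(y)$, and no arc blocks $(x,y)$.
\end{itemize}

\begin{lem}\label{lem:poset}
$P(\Gamma)$ is a poset of width at most $w$. If $uv$ is an arc, then $u$ and $v$ are incomparable, $u<y$ whenever $v\prec y$, and $x<v$ whenever $x\prec u$.
\end{lem}

\begin{proof}
Let $x<y<z$. If all three lie in one track, then $x<z$. If only $x$ and $y$ share a track, then an arc blocking $(x,z)$ would block $(y,z)$, so $x<z$. The case in which only $y$ and $z$ share a track is symmetric. Otherwise $\lambda(z)\ge\lambda(x)+2$. Then no arc blocks $(x,z)$, and $x\prec z$ if they share a track. So the relation is transitive, and the tracks are chains.

An arc $uv$ blocks $(u,v)$, and $v\not<u$ because of the levels. An arc blocking $(u,y)$ with $v\prec y$, or $(x,v)$ with $x\prec u$, would not form an increasing matching with $uv$.
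\end{proof}

Let $\Gamma$ be finite, and let $L$ be a ple of $P(\Gamma)$. Let $G_L$ be the graph on the elements of $L$ formed by the arcs $uv$ with $v$ before $u$ in $L$, and let $e(G_L)$ be its number of arcs. Lemma~\ref{lem:poset} gives
\begin{equation}\label{eq:tight}
\text{if $uv\in G_L$, then no element of the tracks of $u$ and $v$ lies strictly between them in $L$.}
\end{equation}
A local realizer $\LL$ of frequency $f$ reverses every arc, so
\begin{equation}\label{eq:count}
\rho(\Gamma)|V|\le\sum_{L\in\LL}e(G_L)\qquad\text{and}\qquad\sum_{L\in\LL}|L|\le f|V|.
\end{equation}

We produce frames by a truncated form of the usual voltage construction of covering graphs~\cite{GT}.

\begin{defn}
Let $\Gamma=(V,E)$ be a finite frame, let $m\ge1$, and let $c:E\to\{0,\dots,m-1\}$. The \emph{lift} $\Gamma[m,c]$ with \emph{shifts} $c$ has vertex set $V\times[m]$. Tracks and levels are inherited from $\Gamma$, and each track is ordered lexicographically. For $uv\in E$, there is an arc from $(u,t)$ to $(v,t+c(uv))$ whenever both are vertices. The set $\{v\}\times[m]$ is the \emph{fiber} of $v$.
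\end{defn}

A lift is a frame, and its density is at least $(1-\max c/m)\rho(\Gamma)$. The projection to $\Gamma$ is injective on the arcs at each vertex. Hence a cycle projects to a closed non-backtracking walk, and lifting never decreases the girth. In an iterated lift, we say that a vertex or arc lies \emph{above} its projections.

\begin{lem}\label{lem:girth}
For all $w\ge2$, $g$ and $\eps>0$, there is a finite frame with $w$ tracks, girth at least $g$, and density greater than $w-1-\eps$.
\end{lem}

\begin{proof}
Start with the vertices $(i,s)\in[w]\times[M]$, where $i$ is the track and $s$ is the level. Put an arc from $(i,s)$ to $(j,s+1)$ for all $i\ne j$ and $s<M$. The density is $(w-1)(1-1/M)$.

Now lift, giving the arcs distinct powers of $2$ as shifts. Suppose that the lift has a cycle whose length is the girth of the old frame. Its projection is then a cycle, and a signed sum of the shifts on that cycle is zero, which is impossible. So the girth, if finite, increases. Repeat this $g$ times, taking $M$ and the fiber sizes large enough to lose less than $\eps$ in density.
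\end{proof}

The lift $\Gamma[m,0]$ consists of $m$ disjoint copies of $\Gamma$. A vertex of a subgraph $G$ of a frame is \emph{lonely} if no other vertex of its component in $G$ lies in its track. A component has at most $w$ lonely vertices.

\begin{lem}\label{lem:lonely}
Let $G$ be a subgraph of $\Gamma[m,0]$. Suppose that each non-isolated vertex $x$ of $G$ is given a nonempty interval $I(x)$ of a linearly ordered set. Suppose also that adjacent vertices have intersecting intervals, and that $I(x)$ lies entirely before $I(y)$ whenever $x\prec y$. Then each fiber contains at most $2w$ vertices of $G$ that are not lonely.
\end{lem}

\begin{proof}
For a nontrivial component $T$, the union $I(T)$ of its intervals is an interval. A point lies in at most one interval from each track, so it lies in $I(T)$ for at most $w$ components $T$.

Let $x_1\prec\dots\prec x_s$ be the vertices in question. They belong to different copies of $\Gamma$, hence to different components $T_1,\dots,T_s$. Choose $p\in I(x_1)$ and $q\in I(x_s)$. Each $T_i$ has a second vertex in the track of $x_i$. That vertex is outside the fiber, so it precedes $x_1$ or follows $x_s$. Thus $I(T_i)$ contains $p$ or $q$, and $s\le2w$.
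\end{proof}

\section{Bounding local dimension by width}\label{sec:width}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \eqref{eq:dil} we only need the lower bound, and we may assume $w\ge2$. Put $K=4w^4$ and $m=4w^2$. By Lemma~\ref{lem:girth}, there is a frame $\Gamma=(V,E)$ with girth greater than $K+w$ and density $\rho>w-1-1/(4w^2)$. The lift $\Gamma[m,0]$ has the same girth and density, and has $n=m|V|$ vertices. Suppose that $P(\Gamma[m,0])$ has a local realizer $\LL$ of frequency at most $w-1$.

For $x\in L\in\LL$, let $I(x)$ be the interval of $L$ that begins at $x$ and stops just before the next element of the track of $x$. If there is no such element, it runs to the end of $L$. By \eqref{eq:tight}, $u\in I(v)$ for every arc $uv$ of $G_L$. In particular, Lemma~\ref{lem:lonely} applies to $G_L$.

We first show that each component $T$ of $G_L$ is almost a tree. List $T$ in the order of $L$, and cut the list into consecutive groups of $K$ elements, the last possibly shorter. Consider an arc $uv$ with $u$ in a group $B$. Either $v\in B$, or $v$ comes before $B$ and $I(v)$ contains the first element of $B$. There are at most $w$ vertices $v$ of the second kind. So the arcs with tail in $B$ span at most $K+w$ vertices, and they form a forest. They number at most $|B|+w-1$, and at most $|B|-1$ for the first group. There are at most $|T|/K$ later groups, so $T$ has at most $(1+w/K)|T|-1$ arcs.

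Let $\kappa$ be the total number of components of the graphs $G_L$, $L\in\LL$. By \eqref{eq:count},
\begin{equation}\label{eq:kappa}
\rho n\le(1+w/K)(w-1)n-\kappa.
\end{equation}

Next we show that $\kappa$ is large. For $z\in V$, the element $(z,1)$ shares a ple with every other element of its fiber, and it lies in at most $w-1$ ple's. So some $L\in\LL$ contains at least $4w$ elements of this fiber. By Lemma~\ref{lem:lonely}, at least $2w$ of them are lonely in $G_L$. Summing over $z$, and recalling that a component has at most $w$ lonely vertices, we get $\kappa\ge2|V|=n/(2w^2)$. Now \eqref{eq:kappa} gives
\[
\rho\le w-1+\frac1{4w^2}-\frac1{2w^2}=w-1-\frac1{4w^2},
\]
a contradiction.
\end{proof}

\section{Bounding local dimension by size and width}\label{sec:size}

We begin with the upper bound in Theorem~\ref{thm:size}. It uses the familiar device of sorting elements by their relation to a small set. Hodor and Sordyl~\cite{HS} apply the same device to sets of singletons in the Boolean lattice.

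\begin{lem}\label{lem:upper}
If $P$ has $n$ points and width at most $w\le n$, then $\ldim(P)=O\bigl(w\log(2n/w)/\log(2n)\bigr)$.
\end{lem}

\begin{proof}
Let $m=\lceil n/w\rceil$. If $(m+1)^2>w$, then the claimed bound has order $w$, and \eqref{eq:dil} applies. Otherwise $\log(2n)=\Theta(\log w)$, and $s=\lfloor\log w/(2\log(m+1))\rfloor\ge1$.

By Dilworth's theorem, $P$ can be partitioned into at most $2w$ chains of size at most $m$. Divide these into at most $2w/s+1$ groups of at most $s$ chains. Let $Z$ be the union of one group, and for $y\in P$ put $U(y)=\{z\in Z:z\not\le y\}$. This set meets each chain in a final segment, so it takes at most $(m+1)^s\le\sqrt w$ values. For each value $U$, list a linear extension of $\{y:U(y)=U\}$ and then a linear extension of $U$. The result is a ple.

Over all groups, these ple's put $y$ before $z$ whenever $z\not\le y$. An element occurs in the first part of one ple per group, and in the second part of at most $\sqrt w$ ple's. So $\ldim(P)\le2w/s+1+\sqrt w$, which has the required order.
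\end{proof}

For the lower bound the tracks are too short to allow large girth. We settle for frames in which small subgraphs are sparse.

\begin{lem}\label{lem:sparse}
Let $t\ge4$, $\ell=4^t$ and $k\ge2^\ell$. Put $r=\lceil3\log k\rceil$ and $Q=\lceil120r/\ell\rceil$. There is a frame with at most $2k\cdot2^{2\ell}$ vertices, having $k$ lower tracks on level $0$ and $k$ upper tracks on level $1$, such that
\begin{enumerate}
\item[(a)] its density is at least $k/8$;
\item[(b)] there are no $r$ lower tracks and $r$ upper tracks with an arc from each of the former to each of the latter;
\item[(c)] no subgraph with at most $4r$ vertices has minimum degree at least $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
A uniformly random subgraph of $K_{k,k}$ has at least $k^2/2$ edges with probability at least $1/2$. It contains $K_{r,r}$ with probability at most $k^{2r}2^{-r^2}<1/2$. So there is a frame $\Gamma_0$ with one vertex per track that satisfies (b) and has density at least $k/4$.

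For $j\in[t]$, put $M_j=2^{\ell/2^j}$, and note that $M_j\ge2^{\sqrt\ell}\ge\ell^2$. Let $\Gamma_j=\Gamma_{j-1}[M_j^2,c_j]$, where the shifts are chosen independently and uniformly from $\{0,\dots,M_j-1\}$. Since $\prod M_j^2\le2^{2\ell}$ and $\sum1/M_j\le1/2$, the frame $\Gamma_t$ has the required size and satisfies (a) and (b).

Suppose that a subgraph of $\Gamma_t$ violates (c). Its projection to each $\Gamma_i$ also has minimum degree at least $Q$. Let $n_i$ be the number of vertices of that projection. Since $n_t\le4r<4^tQ\le4^tn_0$, there is a least $j\ge1$ with $n_j\le4n_{j-1}$. Put $p=n_{j-1}$ and $a_i=4^{i-j+1}p$. Then
\begin{equation}\label{eq:sizes}
4^{j-1}\le p\le4r,\qquad n_j\le4r,\qquad n_i\le a_i\quad(0\le i\le j).
\end{equation}
Fix $j$ and $p$. We bound the probability that some set $S\subseteq V(\Gamma_j)$, whose projections have sizes $n_i$ satisfying \eqref{eq:sizes} with $n_{j-1}=p$, induces a subgraph of minimum degree at least $Q$.

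First we count the sets $S$. There are at most $(2k)^{a_0}$ choices for the projection to $\Gamma_0$. Given the projection to $\Gamma_{i-1}$, the next one consists of at most $a_i$ out of at most $a_iM_i^2$ vertices. This gives at most $(eM_i^2)^{a_i}\le M_i^{3a_i}$ choices. As $\log(2k)\le r$ and $\ell\le r$, the logarithm of the number of sets is at most
\[
a_0r+3\ell\sum_{i=1}^ja_i2^{-i}\le\frac{(2r+24\ell)p}{2^j}\le\frac{26rp}{2^j}.
\]

Now fix $S$ and condition on $\Gamma_{j-1}$. At least $p/2$ vertices of the projection of $S$ to $\Gamma_{j-1}$ are on the same level. Above each such vertex $u$, choose $u^*\in S$. The number of neighbors of $u^*$ in $S$ is a sum of independent indicators, one for each arc at $u$. Its mean is at most $|S|/M_j\le4r/M_j$. So it reaches $Q$ with probability at most
\[
\left(\frac{4er}{QM_j}\right)^Q\le\left(\frac{\ell}{M_j}\right)^Q\le M_j^{-Q/2}.
\]
Different vertices $u$ involve disjoint sets of arcs. Hence all these events occur with probability at most $M_j^{-Qp/4}\le2^{-30rp/2^j}$.

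The probability for the pair $(j,p)$ is therefore at most $2^{-4rp/2^j}\le2^{-2r}$. There are at most $4r^2$ pairs, so (c) holds with positive probability.
\end{proof}

The next proof starts from the fact that a difference graph with no $K_{r,r}$ is covered by few rows and columns. This is also how random bipartite posets are treated in~\cite{DHMST}.

\begin{lem}\label{lem:lower}
If $\Gamma$ is the frame of Lemma~\ref{lem:sparse}, then $\ldim(P(\Gamma))\ge k/(64Q)$.
\end{lem}

\begin{proof}
By (a) and \eqref{eq:count}, it is enough to show that $e(G_L)\le8Q|L|$ for every ple $L$.

By (c), any $x\le4r$ vertices span at most $Qx$ arcs. Let $X$ and $Y$ be sets on different levels, with $1\le|Y|\le2r$. Splitting $X$ into $\lceil|X|/|Y|\rceil$ parts of size at most $|Y|$ shows that
\begin{equation}\label{eq:XY}
\text{there are at most $Q(2|X|+|Y|)$ arcs between $X$ and $Y$.}
\end{equation}

Let $J$ consist of the first $r$ upper tracks to appear in $L$, or all of those that appear if there are fewer. Suppose that $uv\in G_L$ and the track of $v$ is not in $J$. Then $u$ comes after an element of each of the $r$ tracks in $J$, so the track of $u$ sends an arc to each of them. By (b), fewer than $r$ lower tracks do so. Thus each arc of $G_L$ has its head in one of at most $r$ fixed upper tracks, or its tail in one of at most $r$ fixed lower tracks.

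Consider the arcs of the first kind. List the elements of $L$ that lie in the tracks of $J$, and cut the list into consecutive groups of $r$, the last possibly shorter. Charge $uv$ to the group containing the last listed element before $u$. By \eqref{eq:tight}, $v$ is in that group or is the last element of its track before that group. So the heads of the arcs charged to a group form a set $Y$ of size at most $2r$. These sets have total size at most $2|L|$, since the at most $r$ extra heads can be counted against the preceding group. The corresponding sets $X$ of tails are disjoint. By \eqref{eq:XY}, there are at most $4Q|L|$ arcs of the first kind.

Reading $L$ backwards gives the same bound for the second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Lemma~\ref{lem:upper} is the upper bound. For the lower bound, put $x=\min\{n/w,w\}$. If $x<2^{512}$, then $w$ or $n/w$ is bounded. In the first case there is nothing to prove. In the second, apply Theorem~\ref{thm:kim} with $w$ points.

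Otherwise, let $\ell$ be the largest power of $4$ with $2^{2\ell}\le x$, and let $k=\lfloor w/2\rfloor$. Lemmas~\ref{lem:sparse} and~\ref{lem:lower} give a poset with at most $n$ points, width at most $w$, and local dimension $\Omega(w\log x/\log w)$. This has the required order both when $n\le w^2$ and when $n\ge w^2$.
\end{proof}

\section{Boolean dimension and comparison representations}\label{sec:bool}

Fix $w\ge3$. We treat two settings together:
\begin{itemize}
\item[(A)] $d=w-2$ and $\CC=[d]\times[d]$;
\item[(B)] $d=w-1$ and $\CC=\{(i,i):i\in[d]\}$.
\end{itemize}
A \emph{representation} of a poset is a map $x\mapsto(x_1,\dots,x_d)\in\mathbb R^d$ such that, for distinct $x$ and $y$, the vector
\[
\sigma(x,y)=(\sgn(x_i-y_j))_{(i,j)\in\CC}
\]
determines whether $x<y$. In setting (B) we also require that $x_1<y_1$ whenever $x<y$. Theorems~\ref{thm:bool} and~\ref{thm:comp} follow if, in each setting, some poset of width at most $w$ has no representation.

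The coordinates need not be monotone on chains, so the argument of Section~\ref{sec:width} does not apply. We use a poset containing all iterated lifts of one frame, and move to a scale at which the interleaving of coordinates has almost stopped changing. At that scale, the shifts on the arcs outside a spanning forest turn out to have an impossibly short description. The comparison with forests is in the spirit of cost in measured group theory~\cite{Gab}, but we use no result from that subject.

Put
\[
W=2^{(8d^2)^d+1}+1\qquad\text{and}\qquad\delta=\frac1{5dW},
\]
and let $\eps>0$ be sufficiently small in terms of $w$. Choose multiples $m_0,m_1,\dots$ of $W$ with $\sum_qw/m_q\le\eps/2$.

We build an infinite rooted tree $\TT$ of frames with $w$ tracks. The root has girth at least $1/\eps$ and density at least $w-1-\eps/2$, and is given by Lemma~\ref{lem:girth}. The children of a frame $\Gamma=(V,E)$ at depth $q$ are the lifts $\Gamma[m_q,c]$ for all $c\in\{0,1\}^E$. Every frame in $\TT$ has girth at least $1/\eps$ and density at least $w-1-\eps$. We count a frame among its own descendants.

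Let $\Omega$ be the disjoint union of all frames in $\TT$. A vertex at depth $q$ has an \emph{address} $(v_0,c_1,t_1,\dots,c_q,t_q)$. Here $v_0$ is a vertex of the root, and the other entries record the lifts taken and the positions in the fibers. The vertex has the track and level of $v_0$. Order the shift functions of each frame arbitrarily, and order each track of $\Omega$ lexicographically by address, with prefixes first. The \emph{cell} $[v]$ is the set of vertices whose addresses begin with that of $v$. It is an interval of a track, and $v$ is its first element.

\begin{lem}\label{lem:omega}
$\Omega$ is a frame. Let $uv$ be an arc and let $a\in[u]$. Then, in $P(\Omega)$, we have $a\not<b$ whenever $b\prec v$, and $a<b'$ whenever $b'$ follows all of $[v]$ in the track of $v$.
\end{lem}

\begin{proof}
Truncating the addresses of both ends of an arc to the same depth gives an arc. Consider two arcs $uv$ and $u'v'$ from one track to another. If their truncations at some depth are the same arc $e$, then the next shift function $c$ is common to the two ends of each arc, and the next positions of tail and head differ by $c(e)$. By induction, the addresses of $u,u'$ first differ at the same place and in the same direction as those of $v,v'$, and one is a prefix of the other for the tails exactly when this is so for the heads. Hence $\Omega$ is a frame.

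The arc $uv$ blocks $(a,b)$. The head of an arc blocking $(a,b')$ would follow $[v]$. Its tail would then follow $[u]$, which is impossible. Since $\lambda(a)<\lambda(b')$, we have $a<b'$.
\end{proof}

Suppose from now on that every finite subposet of $P(\Omega)$ has a representation. Then so does $P(\Omega)$. To see this, exhaust $\Omega$ by an increasing sequence of finite sets, and take a representation of each. There are finitely many rules for reading $x<y$ from $\sigma(x,y)$. So we may pass to a subsequence along which the rule is constant and every sign $\sgn(x_i-y_j)$, for $x,y\in\Omega$ and $i,j\in[d]$, is eventually constant. The limiting signs define a total preorder on the countable set $\Omega\times[d]$, and real numbers realize it. Fix the resulting representation. We will reach a contradiction.

For $\Gamma\in\TT$ and $X\subseteq\Omega$, let $\alpha(\Gamma,X)$ be the proportion of vertices of $\Gamma$ whose cells meet $X$. This cannot increase on passing to a descendant. Call $(\Gamma,X)$ a \emph{state} if the infimum of $\alpha(\Gamma',X)$ over all descendants $\Gamma'$ of $\Gamma$ is greater than $1-\eps$. For example, the root and $X=\Omega$ form a state.

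\begin{lem}\label{lem:refine}
Let $(\Gamma,X)$ be a state, and let $X_1,\dots,X_s$ partition $X$. There is a state $(\Gamma',X')$, with $\Gamma'$ a descendant of $\Gamma$ and $X'\subseteq X$, such that $[v]\cap X'$ lies within a single part for every vertex $v$ of $\Gamma'$.
\end{lem}

\begin{proof}
Write the infimum for $(\Gamma,X)$ as $1-\eps+2\gamma$, and put $Y_i=X_1\cup\dots\cup X_i$. By descending once for each $i$, we find $\Gamma'$ such that
\[
\alpha(\Gamma'',Y_i)\ge\alpha(\Gamma',Y_i)-\gamma/s
\]
for every $i$ and every descendant $\Gamma''$ of $\Gamma'$. In each cell of $\Gamma'$ that meets $X$, keep only the elements of the first part $X_i$ that it meets. Let $X'$ be the set of elements kept.

Let $y$ be a vertex of $\Gamma''$ above the vertex $v$ of $\Gamma'$, and suppose that $[y]$ misses $X'$. Then either $[v]$ misses $X$, or for some $i$ the cell $[v]$ meets $Y_i$ while $[y]$ does not. For each $i$, the latter happens for a proportion at most $\gamma/s$ of the vertices $y$. Hence $\alpha(\Gamma'',X')\ge\alpha(\Gamma',X)-\gamma\ge1-\eps+\gamma$.
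\end{proof}

Let $(\Gamma,X)$ be a state, with $\Gamma=(V,E)$. A triple $(uv,i,j)$ with $uv\in E$ and $(i,j)\in\CC$ is \emph{separated} if either $x_i<y_j$ for all $x\in[u]\cap X$ and $y\in[v]\cap X$, or $x_i>y_j$ for all such $x$ and $y$. Otherwise it is a \emph{link} of the arc $uv$. In particular, both cells of a link meet $X$. The \emph{link graph} has node set $V\times[d]$, and each link $(uv,i,j)$ is an edge joining $(u,i)$ to $(v,j)$.

Let $\varphi(\Gamma,X)$ be the number of links divided by $|V|$, and let $\varphi^*$ be the infimum of $\varphi$ over all states. If we descend in $\TT$ and shrink $X$, then every new link lies above an old link with the same $i$ and $j$. So $\varphi$ does not increase.

\begin{lem}\label{lem:state}
There is a state $(\Gamma,X)$ with $\varphi(\Gamma,X)<\varphi^*+\eps$ such that every forest in its link graph has at most $(w-1-\frac1{2w})|V(\Gamma)|$ edges.
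\end{lem}

\begin{proof}
Take any state with $\varphi<\varphi^*+\eps$. In setting (A), the link graph has only $(w-2)|V(\Gamma)|$ nodes, and we are done.

In setting (B), replace $\Gamma$ by its child with all shifts zero. Its fibers have size at least $W\ge4w$. Let $G$ be the spanning subgraph of this new $\Gamma$ formed by the arcs $uv$ for which $(uv,1,1)$ is a link. Give a non-isolated vertex $v$ the convex hull of $\{x_1:x\in[v]\cap X\}$ as its interval. The first coordinate increases along each track, so Lemma~\ref{lem:lonely} applies. At least half of the vertices are therefore lonely, and $G$ has at least $|V(\Gamma)|/(2w)$ components. These give distinct components of the link graph, which has $(w-1)|V(\Gamma)|$ nodes.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bool} and~\ref{thm:comp}]
Take the state $(\Gamma,X)$ of Lemma~\ref{lem:state}, with $\Gamma=(V,E)$. Fix a maximal forest $F$ in its link graph. Let $R$ be the set of arcs that have no link in $F$. By the bound on the density,
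\[
|R|\ge\Bigl(\frac1{2w}-\eps\Bigr)|V|.
\]
We will encode all $c\in\{0,1\}^R$ injectively using fewer than $2^{|R|}$ codes. This is the desired contradiction.

Fix $c$, extend it by zero to $E$, and let $\Delta=\Gamma[m,c]$ be the corresponding child of $\Gamma$. In each cell of $\Delta$ that meets $X$, choose a \emph{representative} belonging to $X$. The coordinates of the representatives cut $\mathbb R$ into finitely many \emph{zones}. These are the coordinate values themselves, as single points, and the remaining open intervals. Partition $X$ according to the zones of the $d$ coordinates, and apply Lemma~\ref{lem:refine} to $(\Delta,X)$. We obtain a state $(\Delta',X')$. Let $N$ be the number of vertices of $\Delta'$ above each vertex of $\Delta$.

A vertex $y$ of $\Delta'$ is \emph{live} if $[y]$ meets $X'$. In that case, let $z_i(y)$ be the zone containing the $i$th coordinate of every element of $[y]\cap X'$. Otherwise let $z_i(y)$ be a new symbol $*$. For a vertex $(v,t)$ of $\Delta$, choose $y$ uniformly from the $N$ vertices above it. Let $\mu_i(v,t)$ be the distribution of $z_i(y)$, and let $\dead(v,t)$ be the probability that $y$ is not live.

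For a link $f=(uv,i,j)$ of $(\Gamma,X)$ and $t\in[m]$, consider the links $(yy',i,j)$ of $(\Delta',X')$ with $yy'$ above $uv$ and $y$ above $(u,t)$. Write their number as $(1-\loss(f,t))N$. Their arcs form a matching, and each has $z_i(y)=z_j(y')$, since distinct zones are strictly ordered. So, with $\dist$ denoting total variation distance,
\begin{equation}\label{eq:tv}
\dist\bigl(\mu_i(u,t),\mu_j(v,t+c(uv))\bigr)\le\loss(f,t)\qquad\text{whenever }t+c(uv)\le m.
\end{equation}

We have
\[
\sum_{f,t}\loss(f,t)=m|V|\bigl(\varphi(\Gamma,X)-\varphi(\Delta',X')\bigr)\le\eps m|V|.
\]
Also $\sum_{v,t}\dead(v,t)\le\eps m|V|$, because $(\Delta',X')$ is a state. Since $W$ divides $m$, there is an interval $I\subseteq[m]$ of $W$ integers with
\begin{equation}\label{eq:window}
\sum_{t\in I}\Bigl(\sum_f\loss(f,t)+\sum_v\dead(v,t)\Bigr)\le2\eps W|V|.
\end{equation}
Call $v\in V$ \emph{healthy} if $\dead(v,t)\le1/2$ for all $t\in I$. At most $4\eps W|V|$ vertices are not healthy, and each has degree less than $2w$. So at least $|V|/(3w)$ arcs of $R$ have two healthy ends.

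\medskip
\noindent\textbf{Claim.} If $uv\in E$ has two healthy ends, then there are a link $(uv,i,j)$ and $t,t+1\in I$ with $\dist(\mu_j(v,t),\mu_j(v,t+1))>\delta$.
\medskip

Suppose not. Call $j$ \emph{active} if some $(uv,i,j)$ is a link, and let $t_0=\min I$. For active $j$ and $t\in I$, the distribution $\mu_j(v,t)$ is within $W\delta$ of $\mu_j(v,t_0)$.

For each active $j$, divide the zones into fewer than $8d^2$ consecutive runs, called \emph{bands}, so that each band is a single zone or has $\mu_j(v,t_0)$-mass at most $1/(4d^2)$. To do so, make a separate band of each zone at which the cumulative mass first reaches one of the values $h/(4d^2)$, $1\le h<4d^2$, and take the remaining maximal runs as the other bands. The \emph{signature} of a live vertex $y$ above $v$ lists the band of $z_j(y)$ for every active $j$. There are at most $(8d^2)^d$ signatures. By the choice of $W$, there are $s,s'\in I$ with $s'\ge s+2$ such that the same set of signatures occurs above $(v,s)$ and above $(v,s')$.

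The frame $\Delta$ has an arc from $(u,s+1-c(uv))$ to $(v,s+1)$. Since $u$ is healthy, the cell of its tail has a representative $a$. Call a band \emph{cut} if it has more than one zone and contains a coordinate of $a$. For each active $j$ there are at most $d$ cut bands. Hence the proportion of vertices above $(v,s)$ that are not live, or have a cut band in their signature, is at most
\[
\frac12+d\Bigl(\frac d{4d^2}+W\delta\Bigr)=\frac12+\frac14+\frac15<1.
\]
So there are live vertices $y$ above $(v,s)$ and $y'$ above $(v,s')$ with the same signature, and this signature has no cut band. Choose $b\in[y]\cap X'$ and $b'\in[y']\cap X'$.

Let $(i,j)\in\CC$. If $j$ is active, then $b_j$ and $b'_j$ lie in the same zone, or in the same interval avoiding $a_i$. In both cases they compare with $a_i$ in the same way. If $j$ is not active, then $(uv,i,j)$ is separated, and the same conclusion holds. Thus $\sigma(a,b)=\sigma(a,b')$. But Lemma~\ref{lem:omega} gives $a\not<b$ and $a<b'$. This proves the claim.

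\medskip
We now replace each distribution by one bit, using correlated sampling as in~\cite{KT}. Draw independent triples $(Z_h,U_h,\beta_h)$, $h\ge1$. Here $Z_h$ is uniform among the zones and $*$, $U_h$ is uniform in $[0,1]$, and $\beta_h$ is a uniform bit, all independent. For a distribution $\mu$, let $\chi(\mu)=\beta_h$ for the first $h$ with $U_h<\mu(Z_h)$. Two distributions $\mu,\nu$ at distance $\theta$ select different indices with probability
\[
\frac{\sum_z|\mu(z)-\nu(z)|}{\sum_z\max\{\mu(z),\nu(z)\}}=\frac{2\theta}{1+\theta}.
\]
Therefore
\begin{equation}\label{eq:hash}
\theta/2\le\Pr(\chi(\mu)\ne\chi(\nu))\le\theta.
\end{equation}

Give the node $(v,j)$ the \emph{word} $\omega(v,j)=(\chi(\mu_j(v,t)))_{t\in I}$, regarded as an element of $\{0,1\}^W$. A link $(uv,i,j)$ is \emph{broken} if $\omega(u,i)_s\ne\omega(v,j)_{s+c(uv)}$ for some $s$ with $1\le s\le W-c(uv)$. An arc $uv\in R$ is \emph{exposed} if it has a link $(uv,i,j)$ for which $\omega(v,j)$ is not a constant word. Let $B$ be the set of broken links and $D$ the set of exposed arcs.

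By \eqref{eq:tv}, \eqref{eq:window} and \eqref{eq:hash}, we have $\mathbb E|B|\le2\eps W|V|$. By the claim and \eqref{eq:hash}, we have $\mathbb E|D|\ge\delta|V|/(6w)$. Put $\eta=\delta/(12w)$. As $\eps$ is small, we can fix $\chi$ so that $|D|-|B|/\sqrt\eps\ge\eta|V|$. Since $|D|\le w|V|$, this gives
\begin{equation}\label{eq:DB}
|D|\ge\eta|V|\qquad\text{and}\qquad|B|\le\sqrt\eps\,w|V|.
\end{equation}

Call a tree of $F$ \emph{big} if it has at least $1/\eps$ nodes. There are at most $\eps d|V|$ big trees. If $uv\in R$, then the two ends of any link of $uv$ are joined by a path in $F$. This path projects to a walk from $u$ to $v$ that avoids the arc $uv$. By the girth condition, both ends lie in a big tree.

Deleting the broken links splits the big trees into at most $\eps d|V|+|B|$ \emph{pieces}. All nodes of a piece have the same word, because the links in $F$ belong to arcs with shift zero. The \emph{code} of $c$ consists of
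\begin{enumerate}
\item the set $B$;
\item the word of each piece;
\item the values of $c$ on those arcs of $R$ that are not exposed or that have a broken link.
\end{enumerate}

The state $(\Gamma,X)$ and the forest $F$ do not depend on $c$. So (1) and (2) determine the words at both ends of every link of every arc in $R$. In particular, they determine which arcs are listed in (3). Any other arc $uv\in R$ has an unbroken link $(uv,i,j)$ with $\omega(v,j)_s\ne\omega(v,j)_{s+1}$ for some $s$. The equation $\omega(u,i)_s=\omega(v,j)_{s+c(uv)}$ then determines $c(uv)$. Hence the code determines $c$.

Finally we count codes. Write $o(1)$ for a quantity that depends only on $w$ and $\eps$ and tends to zero with $\eps$. There are at most $d^2w|V|$ links. By \eqref{eq:DB} and the entropy bound for binomial sums, there are at most $2^{o(1)|V|}$ choices for (1). Given (1), there are at most $2^{W(\eps d|V|+|B|)}\le2^{o(1)|V|}$ choices for (2). Given both, there are at most $2^{|R|-\eta|V|+|B|}$ choices for (3). So the number of codes is at most
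\[
2^{|R|-(\eta-o(1))|V|}.
\]
Since $\eta>0$ depends only on $w$, this is less than $2^{|R|}$ for small $\eps$. This contradiction shows that some finite subposet of $P(\Omega)$ has no representation.
\end{proof}

\section{Concluding remarks and open questions}

Theorem~\ref{thm:bool} leaves a gap of one under the definition of Ne\v set\v ril and Pudl\'ak. A frame has at most $w-1$ arcs per vertex, so $w-1$ forests could be enough if all their trees were large. Lemma~\ref{lem:lonely} rules out large trees for a linear extension, but not for an arbitrary order.

\begin{question}
For large $w$, is there a poset whose width and Boolean dimension are both $w$?
\end{question}

By Theorem~\ref{thm:size}, a poset whose width and local dimension are both $w$ has $w^{1+\Omega(1)}$ points, while $w^2$ points suffice for local dimension $\Omega(w)$. The examples in Section~\ref{sec:width} are far larger. For Boolean dimension, exponentially many points are necessary by~\cite{NP}, and our use of compactness gives no explicit upper bound.

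\begin{question}
Can local dimension $w$ be attained at width $w$ with polynomially many points? Can Boolean dimension $\Omega(w)$ be attained at width $w$ with $2^{O(w)}$ points?
\end{question}

Our methods do not settle the removable pair conjecture for local dimension, which was posed in~\cite{Kim}.

\end{document}
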